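\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
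\DeclareMathOperator{\id}{id}

\begin{document}
\title[Finiteness on Blow-Nash triviality]
{Finiteness theorem on Blow-Nash triviality\\
for a family of Nash sets of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Nash family of Nash sets in a Nash manifold becomes Blow-Nash trivial after a finite subdivision of the parameter space into Nash open simplices. There is no condition on the dimension, on the singularities or on compactness. The trivialisation is global over each simplex, and the resolution is a composite of blowings-up with smooth centres lying over the singular set. In fact any such simultaneous resolution acquires a Blow-Nash trivialisation after a finite subdivision and further blowings-up inside its exceptional set.
\end{abstract}
\maketitle

Let $N$ be a Nash manifold, $J$ a semialgebraic set and $F:N\times J\to\R^k$ a Nash mapping. Write $f_t(x)=F(x;t)$, and write $F_Q$ for the restriction of $F$ to $N\times Q$. The finiteness problem for a notion of triviality asks whether $J$ can be cut into finitely many pieces over which the family $\{(N,f_t^{-1}(0))\}$ is trivial in that sense. In the nonsingular case M.~Coste and M.~Shiota \cite{CS} solved it for Nash triviality. For singular sets S.~Koike introduced Blow-Nash triviality, modelled on the blow-analytic theory of T.-C.~Kuo \cite{Kuo}. It requires a Nash trivialisation of a simultaneous resolution which descends to a homeomorphism of the ambient manifold. Finiteness on Blow-Nash triviality is known for isolated singularities and for curves (T.~Fukui, S.~Koike and M.~Shiota \cite{FKS}, S.~Koike \cite{K1,K2}).

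Beyond these cases the known conclusions are weaker. For surfaces, and for singular sets of dimension one, Koike \cite{K2} proves finiteness on Blow-semialgebraic triviality, where the trivialisation upstairs is only a semialgebraic homeomorphism. The main theorem of \cite{K2} treats dimension three. It trivialises the zero-sets but not the ambient manifold, and it uses a separate resolution for each member of a filtration. In dimension four an observation of Fukui (\cite[\S4]{K2}) shows that the resolution maps of a family may have topological moduli. For algebraic families of any dimension, A.~Parusi\'nski and L.~P\u aunescu \cite{PP} construct semialgebraic arc-wise analytic trivialisations, locally on the strata of the parameter space. These are not shown to come from a trivialisation of a resolution. The survey \cite{Pa} describes the case of non-isolated singularities as the main open problem of Kuo's theory.

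In this paper we prove finiteness on Blow-Nash triviality in general. For a Nash mapping $f:N\to\R^k$, put
$$
\Sing f^{-1}(0)=\{x\in f^{-1}(0)\mid \rank df(x)+\dim_x f^{-1}(0)<\dim N\}.
$$
This set is contained in the singular points set $S(f)$ of $f$. The other terms below are recalled in \S1.

\medskip
\noindent{\bf Main Theorem.} {\em There exists a finite partition $J=Q_1\cup\cdots\cup Q_u$ into Nash open simplices such that for each $i$ there is a Nash simultaneous resolution $\Pi_i:\cM_i\to N\times Q_i$ of $F_{Q_i}^{-1}(0)$ with the following properties:}

(1) {\em $(N\times Q_i,F_{Q_i}^{-1}(0))$ admits a $\Pi_i$-Blow-Nash trivialisation along $Q_i$.}

(2) {\em Every critical value $(x,t)$ of $\Pi_i$ satisfies $x\in\Sing f_t^{-1}(0)$.}
\medskip

Thus the conclusion known for isolated singularities holds in every case of table $(*)$ in \cite{K2}. The whole of $N$ is trivialised from one resolution, so no filtration appears. By Fukui's observation the resolution cannot be prescribed. Theorem II in \S5 shows that one can nevertheless start from any resolution with centres over the zero-set, and repair it without changing its critical values.

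The difficulty is to preserve the fibres of the resolution map on the exceptional set. We regard the restriction of this map to the exceptional set as a mapping to $\R^b$ and argue by induction on $b$. After blowing up source and target, the mapping is log smooth modulo a group action. The exceptional set created in the target has an image of dimension less than $b$, so the induction applies to it. Since flows of Nash vector fields need not be semialgebraic, we record the permitted motions in a Nash groupoid instead of integrating vector fields.

We collect definitions and known results in \S1. In \S2 we prove a Nash Isotopy Lemma for groupoids (Theorem I), building on that of \cite{CS,FKS}. In \S3 we make a mapping log smooth, and in \S4 we construct the groupoid. The Main Theorem is proved in \S5 and applied to algebraic sets of bounded degree in \S6.

\section{Preliminaries.}

\subsection{Semialgebraic properties.}
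A {\em Nash manifold} is a semialgebraic analytic submanifold of some $\R^m$. It is a {\em Nash open simplex} if it is Nash diffeomorphic to some $\R^d$. We freely use semialgebraic choice, the theorems of Hardt and Sard, tubular neighbourhoods and semialgebraic $C^r$ partitions of unity (\cite{BCR,Sh}). Approximations are taken in the topology of \cite{Sh}, where errors are bounded by positive continuous semialgebraic functions. A close $C^1$ approximation of a diffeomorphism is then a diffeomorphism. We also use the following facts.

\smallskip
(S1) Let $p:Z\to B$ be a Nash submersion with $Z\subset\R^m$. The point of $p^{-1}(b)$ nearest to $v$ is a Nash function of $(b,v)$ near the graph of $p$. Hence sections of $p$ can be extended, patched and approximated as $\R^m$-valued mappings, and then projected back to $Z$.

(S2) Consider finitely many closed Nash submanifolds with normal crossings in a Nash manifold of dimension $m$. A semialgebraic $C^r$ function, $r>m$, which is Nash on each of them can be $C^1$ approximated by Nash functions with the same values on them (\cite{BFR}).

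(S3) If a semialgebraic local homeomorphism maps a closed semialgebraic set homeomorphically onto a closed set, then it is injective on a semialgebraic neighbourhood of that set.

(S4) An onto Nash submersion has Nash sections over the members of a finite semialgebraic open cover (\cite[Appendix A]{AG}). A mapping which is semialgebraically trivial over the members of such a cover has the semialgebraic homotopy lifting property (\cite[Theorem 2.3]{BMO}).

\begin{thm}[\cite{CS,FKS}; see {\cite[Theorem 2.1]{K2}}]\label{fks}
Let $M$ be a Nash manifold with boundary, and let $M\to\R^d$ be a proper Nash submersion whose restriction to $\partial M$ is a submersion. Then $M$ is Nash trivial over $\R^d$, and every Nash trivialisation of $\partial M$ extends to $M$.
\end{thm}

Every Nash manifold is Nash diffeomorphic to a nonsingular algebraic set (\cite{Sh}). The Artin--Mazur theorem (\cite[8.4.4]{BCR}, \cite[\S7]{K2}) therefore gives the following.

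\begin{thm}\label{am}
Let finitely many Nash functions on a Nash manifold $M$ be given. Then $M$ is Nash diffeomorphic to a union of connected components of the real locus of a smooth real variety, in such a way that these functions become restrictions of regular functions.
\end{thm}

\subsection{Simultaneous resolution and Blow-Nash triviality.}
We follow \cite[\S1]{K2}. Let $Q\subset J$ be a Nash manifold and $\cV=F_Q^{-1}(0)$. A {\em Nash simultaneous resolution} of $\cV$ is a composite $\Pi:\cM\to N\times Q$ of finitely many blowings-up with smooth Nash centres such that:

(1) the critical set of $\Pi$ is a union $\cD$ of smooth Nash divisors $\cD_j$;

(2) the strict transform $\cV'$ is a Nash submanifold having normal crossings with the $\cD_j$;

(3) each non-empty intersection of some of $\cV',\cD_1,\cD_2,\dots$ is mapped submersively onto $Q$;

(4) $\Pi$ is an isomorphism over $\cV\setminus\mathcal T$, for a Nash set $\mathcal T\subset\cV$ which is thin in every fibre.

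\noindent We allow the components of $\cV'$ to have different dimensions (see Remark \ref{pure}).

Let $\Pi_0:M_0\to N$ be the fibre of $\Pi$ over some $t_0\in Q$. A {\em $\Pi$-Blow-Nash trivialisation along $Q$} consists of a Nash diffeomorphism $\phi:M_0\times Q\to\cM$ and a semialgebraic homeomorphism $h$ of $N\times Q$, both over $Q$, such that $\phi$ trivialises $\cV'$ and every $\cD_j$, and
$$
\Pi\circ\phi=h\circ(\Pi_0\times\id),\qquad h(f_{t_0}^{-1}(0)\times Q)=\cV.
$$

\subsection{Pairs and towers.}
Varieties are reduced quasi-projective schemes over a field of characteristic zero. They need not be irreducible. A {\em pair} is a smooth variety $X$ with a simple normal crossing divisor $E_X$, called its {\em boundary}. We write $\Omega_X$ for the sheaf of logarithmic $1$-forms and $\Theta_X$ for its dual, the sheaf of vector fields tangent to $E_X$. A smooth subvariety is {\em transverse to the boundary} if it is transverse to all intersections of components of $E_X$.

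A {\em morphism of pairs} $f:X\to Y$ is a morphism with $f^{-1}(E_Y)\subset E_X$. It induces $df:\Theta_X\to f^*\Theta_Y$, and it is {\em log smooth} if $df$ is onto. For $\cH\subset\Theta_Y$ we write $f^*\cH$ for the subsheaf of $f^*\Theta_Y$ generated by $\cH$. We call $f$ {\em transverse to $\cH$} if $df(\Theta_X)+f^*\cH=f^*\Theta_Y$.

A {\em boundary ideal} is a coherent ideal which equals $\OO_X$ outside $E_X$. An invertible boundary ideal is locally generated by a monomial in the equations of $E_X$, so it is preserved by $\Theta_X$.

A {\em tower} $X'\to X$ is a finite sequence of blowings-up whose centres are smooth, lie in the boundary and have normal crossings with it. At each stage the new boundary is the reduced inverse image of the old one. A logarithmic vector field tangent to the centre lifts to a logarithmic vector field. For a coherent subsheaf $\cG\subset\Theta_X$, the tower is {\em $\cG$-invariant} if the successive lifts of $\cG$ are tangent to all the centres. We keep the same letters for the sheaf generated by the lifts of $\cG$ and for the pull-backs of ideals.

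\begin{thm}\label{princ}
For every boundary ideal $\fa$ there is a tower, the {\em principalisation} of $\fa$, on which $\fa$ is invertible, and which is invariant under every local section of $\Theta_X$ preserving $\fa$.
\end{thm}

This is the functorial form of Hironaka's theorem (\cite{BM,Wl}). The invariance is a known consequence of functoriality; see \cite[\S7]{Be}. Indeed, the algorithm commutes with field extensions and with local analytic isomorphisms. After embedding a field of definition in $\mathbb C$, its centres are therefore preserved by the local flow of the vector field. In particular the tower is equivariant for any connected algebraic group preserving $E_X$ and $\fa$.

\begin{thm}[Abramovich--Denef--Karu {\cite[Theorem 1.1]{ADK}}]\label{adk}
Let $X$ be an irreducible pair and $X\to Y$ a dominant morphism to an irreducible variety. There are pairs $X^*,Y^*$ and projective birational morphisms $X^*\to X$, $Y^*\to Y$, the first a morphism of pairs, such that the induced map $X^*\to Y^*$ is a log smooth morphism of pairs.
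\end{thm}

\subsection{Families and the real spectrum.}\label{spec}
We refer to \cite[Chapters 7 and 8]{BCR}. The same method is used for simultaneous resolution in \cite{De}.

Let $\alpha$ be an ultrafilter of semialgebraic subsets of $J$. The germs along $\alpha$ of semialgebraic functions form a real closed field $R$. By a {\em small $Q$} we mean a sufficiently small Nash open simplex belonging to $\alpha$. A finite diagram of varieties and coherent sheaves over $R$ involves finitely many coefficients, and these are Nash functions on a small $Q$. Evaluating them, we obtain from a variety $X$ its real fibres $X_t$ and their union $q:X_Q\to Q$.

A first order statement which is true over $R$ is true for all $t$ in a small $Q$. If $X$ is smooth, $q$ is a Nash submersion. If $X$ is projective, $q$ is proper. A blowing-up with smooth centre $C$ gives the Nash blowing-up with centre $C_Q$.

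Deleting from $X$ a closed subset without $R$-points does not change $X_Q$. In \S\S4--5 we allow such deletions at any stage of a tower. By deleting the zeros of a sum of squares we can always make $X$ affine.

Finally, if one member is chosen from every $\alpha$, then finitely many of the chosen sets cover $J$.

\section{Nash Isotopy Lemma for groupoids.}

A {\em Nash groupoid} $W\rightrightarrows X$ is a Lie groupoid whose spaces and structure mappings are Nash. We write $\sigma,\tau:W\to X$ for the source and target submersions, and $1_x$ for the unit at $x$. The Lie algebroid is $A_x=\ker d_{1_x}\sigma$, with anchor $\rho=d\tau:A\to TX$. The {\em orbit} of $x$ is $\tau(\sigma^{-1}(x))$, and a union of orbits is called {\em invariant}. By right translation, $d\tau(\ker d_w\sigma)=\rho(A_{\tau(w)})$, and this is the tangent space of the orbit. If a Nash submanifold $V$ is invariant, or is transverse to the orbits, then the arrows with both ends in $V$ form a Nash groupoid $W|_V$ with algebroid $\rho^{-1}(TV)$.

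For a Nash mapping $q:X\to\R^p$ put $A^0=\ker(dq\circ\rho)$. For $C\subset X$ and $I\subset\R^p$ put $C_I=C\cap q^{-1}(I)$ and $C_0=C\cap q^{-1}(0)$. Let $V\subset X$ be a closed Nash submanifold, possibly empty. We consider the condition
\begin{equation}\label{hyp}
dq\circ\rho\text{ is onto at every point},\qquad \rho(A^0_x)+T_xV=T_xX\quad(x\in V).
\end{equation}

\medskip
\noindent{\bf Theorem I.} {\em Suppose that $q$ is proper and that \eqref{hyp} holds. Then there is a Nash mapping $\theta:X_0\times\R^p\to W$ with
\begin{equation}\label{transport}
\sigma\theta(x,t)=x,\qquad q\tau\theta(x,t)=t,\qquad\theta(x,0)=1_x,
\end{equation}
such that $\tau\theta$ is a Nash diffeomorphism from $(X_0,V_0)\times\R^p$ onto $(X,V)$.}
\medskip

We reduce this to the following statement over an interval.

\begin{prop}\label{interval}
Let $q:X\to\R$ satisfy \eqref{hyp}. Let $\varpi:X\to\R^p$ be a Nash mapping, constant on the orbits, such that $(\varpi,q)$ is proper. Then there are an open interval $I\supset[0,1]$ and a Nash mapping $\theta:X_0\times I\to W$ satisfying \eqref{transport} such that $\tau\theta$ is a diffeomorphism from $(X_0,V_0)\times I$ onto $(X_I,V_I)$.
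\end{prop}

To deduce Theorem I, consider the manifold $\{(x,t,s)\in X\times\R^p\times\R\mid q(x)=st\}$. As arrows from $(x,t,s)$ to $(x',t,s')$ take the arrows of $W$ from $x$ to $x'$. This gives a Nash groupoid, because $(\sigma,q\tau)$ is a submersion. The proposition applies to it, with $(t,s)$ in place of $(\varpi,q)$ and with the submanifold $\{x\in V\}$. Setting $s=1$ gives a mapping $\theta$ with all the required properties except $\theta(x,0)=1_x$. To obtain this, replace $\theta(x,t)$ by $\theta(x',t)\theta(x',0)^{-1}$, where $\tau\theta(x',0)=x$.

\begin{proof}[Proof of Proposition \ref{interval}]
All sets and mappings are semialgebraic, and $r$ is a large integer. We shrink $I$ finitely many times without mention. A {\em transport} on $U\subset X_0$ is a mapping $\theta:U\times I\to W$ satisfying \eqref{transport}. It is a section of the submersion $(\sigma,q\tau)$, so (S1) applies to it. We write $\phi=\tau\theta$ and $\phi_s=\phi(\cdot,s)$.

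Let $C=V\cup Z$ with $Z$ closed and invariant. Call $C$ {\em carried} if there is a Nash transport on an open neighbourhood of $C_0$ such that $\phi$ is an open embedding mapping $(C_0,V_0)\times I$ onto $(C_I,V_I)$. We must show that $X$ is carried.

To show that $C$ is carried, it suffices to find a $C^r$ transport near $C_0$, Nash on $V_0\times I$, such that $\phi$ is a local diffeomorphism along $C_0\times I$ and maps $(C_0,V_0)\times I$ bijectively onto $(C_I,V_I)$. Indeed, this bijection commutes with $(\varpi,q)$, so it is proper and hence a homeomorphism. By (S3), $\phi$ is an open embedding after shrinking. Now approximate $\theta$ by (S1) and (S2), keeping its values on $V_0\times I$ and at $s=0$. The new $\phi$ is an open embedding with the same image, and it respects $Z$ because $Z$ is invariant.

\smallskip
{\em Step 1. Decomposition of $X$.}
Call an invariant Nash submanifold $S$ a {\em piece} if it has the following properties.

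(a) There is a Nash submersion $\kappa:S\to T$ onto a Nash open simplex whose fibres are orbits. It has a Nash section $\beta$, and the isotropy groups at the points $\beta(y)$ form a semialgebraically trivial family of sets over $T$.

(b) On $\Sigma=S_0\setminus V$ there is a positive Nash function $\eta$ such that $(\kappa,\eta):\Sigma\to T\times\R$ is proper, and is a submersion on $\{\eta>c_0\circ\kappa\}$ for some Nash function $c_0$ on $T$.

Through every arrow $w$ there is a Nash submanifold complementary to the fibres of both $\sigma$ and $\tau$. It defines a local Nash diffeomorphism of $X$ which preserves the orbits and takes $\sigma(w)$ to $\tau(w)$. By semialgebraic choice there is a mapping $\kappa$ on $X$, not necessarily continuous, whose fibres are the orbits.

Let $Z$ be closed and invariant. Consider the points near which $Z$ is a Nash manifold of dimension $\dim Z$ and $\kappa|_Z$ is Nash of constant rank. By the preceding remark they form an invariant open subset of $Z$, and its complement has smaller dimension. On its part over $q=0$ outside $V$, choose a positive proper Nash function $\eta$. It has finitely many critical values on each fibre of $\kappa$. Subdivide the image of $\kappa$, using choice and Hardt's theorem, and discard an invariant closed set of smaller dimension. What remains is a finite disjoint union of pieces, each open in $Z$.

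By induction on the dimension, $X$ has a finite filtration by closed invariant sets, starting with $\emptyset$, whose successive differences are pieces. Let $S=Z\setminus Z'$ be one of them, and suppose that $C=V\cup Z'$ is carried by a transport $\theta$ on $U$. In Steps 2--4 we show that $V\cup Z$ is carried.

\smallskip
{\em Step 2. A trivialisation of $(S\setminus V)_I$.}
Choose an open neighbourhood $U'$ of $C_0$ with $\overline{U'}\subset U$. Put $K=Z_0\setminus U$ and $K'=Z_0\setminus U'$. These subsets of $\Sigma$ are closed in $X$. Since $\varpi=\varpi\beta\kappa$ on $S$, the mapping $\kappa:K'\to T$ is proper. Hence there is a Nash function $c>c_0$ on $T$ with $\eta<c\circ\kappa$ on $K'$. Put
$$
M_0=\{\eta\le c\circ\kappa\},\qquad M=(S\setminus V)_I\setminus\phi\big((\Sigma\setminus M_0)\times I\big).
$$
Then $M$ is a Nash manifold with boundary $\phi(\partial M_0\times I)$, and $(\kappa,q):M\to T\times I$ is a submersion, also on the boundary.

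This mapping is proper. Indeed, a sequence in $M$ with convergent image has a subsequence converging in $Z_I$. If the limit were in $C$, the terms would eventually be of the form $\phi(x_i,s_i)$, with $x_i\in\Sigma$ tending to $C_0$. Then $\eta(x_i)\to\infty$ by (b), contrary to the definition of $M$.

Theorem \ref{fks} now gives a Nash diffeomorphism $\psi:M_0\times I\to M$ over $T\times I$, with $\psi_0=\id$ and $\psi=\phi$ on $\partial M_0\times I$. We next arrange that $\psi=\phi$ near $\partial M_0\times I$.

Use collar coordinates $(z,v)$, with $z\in\partial M_0$ and $v\ge0$, in which $\kappa$ depends only on $z$. Along $v=0$ the germ $\chi=\phi^{-1}\psi$ is the identity and multiplies $dv$ by a function $a>0$, which is $1$ for $s=0$. Let $\omega$ be a $C^r$ cut-off function equal to $1$ near $0$. Composing $\psi$ with the diffeomorphism
$$
v\mapsto v+(a^{-1}-1)\,\frac{v\,\omega(v/\epsilon)}{1+Lv}\qquad(\epsilon\text{ small},\ L\epsilon\text{ large}),
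$$
we may assume $a=1$. Form $\tilde\chi=\omega(v/\delta)\chi+(1-\omega(v/\delta))\id$ by means of (S1). On each fibre over $T\times I$, its Jacobian matrix differs by $O(\delta)$ from a bounded unipotent triangular matrix. So for small $\delta$ it is a diffeomorphism of $M_0\times I$. Here $\epsilon,L,\delta$ are Nash functions on $T\times I$.

Replace $\psi$ by $\psi\tilde\chi^{-1}$ and extend it by $\phi$. We obtain a $C^r$ diffeomorphism $\psi:\Sigma\times I\to(S\setminus V)_I$ over $T\times I$, with $\psi_0=\id$.

For $y\notin\kappa(K)$, the mappings $\psi_s^{-1}\phi_s$ are defined on the whole fibre of $\Sigma$ over $y$. They form an isotopy of open embeddings which starts at the identity and is the identity outside a compact set, so they are diffeomorphisms. Choose a $C^r$ function $\omega_1:T\to[0,1]$ equal to $0$ near $\kappa(K)$ and to $1$ outside $\kappa(K')$. Replace $\psi_s$ over $y$ by $\psi_s\psi_{s'}^{-1}\phi_{s'}$, where $s'=\omega_1(y)s$ and $\phi_0=\id$.

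Now $\psi=\phi$ outside the set $M_0\cap\kappa^{-1}(\kappa(K'))$. Since $\varpi$ is proper on this set, it is closed in $X$. Hence $\psi=\phi$ on $(\Sigma\cap U'')\times I$ for some neighbourhood $U''\subset U$ of $C_0$.

\smallskip
{\em Step 3. Lifting $\psi$ to $W$.}
By (S4), the onto submersion $\tau:\sigma^{-1}(\beta(T))\to S$ has sections $p_i$ over a finite open cover. The mappings $w\mapsto p_j(\tau w)^{-1}\,w\,p_i(\sigma w)$ identify the fibres of the submersion
$$
(\sigma,\tau):W|_S\to S\times_TS
$$
with the isotropy groups in (a). So this submersion is trivial over the members of a finite open cover. By (S4) there is a continuous transport $\theta_1$ on $\Sigma$ with $\tau\theta_1=\psi$.

For $x\in\Sigma\cap U''$, the arrow $\gamma(x,s)=\theta_1(x,s)^{-1}\theta(x,s)$ goes from $x$ to $x$, and $\gamma(x,0)=1_x$. Choose a continuous function $\omega_2:X_0\to[0,1]$ with support in $U''$ and equal to $1$ near $C_0$. Then $\theta_1(x,s)\gamma(x,\omega_2(x)s)$ is a transport on $\Sigma$ which lifts $\psi$ and equals $\theta$ near $C_0$. By (S1), applied to $(\sigma,\tau)$, we may replace it by a $C^r$ transport with the same two properties.

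\smallskip
{\em Step 4. Extension to a neighbourhood.}
By (S1), this transport and the germ of $\theta$ along $C_0$ extend to a $C^r$ transport $\theta'$ near $C_0\cup\Sigma$. The mapping $\phi'=\tau\theta'$ is bijective from $(V\cup Z)_0\times I$ to $(V\cup Z)_I$.

Suppose that $d\phi'(\xi)=0$ at a point of $\Sigma\times I$. Then $d\theta'(\xi)$ is tangent to $\tau^{-1}(S)=\sigma^{-1}(S)$. So $\xi$ is tangent to $\Sigma\times I$, on which $\phi'=\psi$, and hence $\xi=0$. Thus $\phi'$ is a local diffeomorphism there, and $V\cup Z$ is carried.

\smallskip
{\em Step 5. The start of the induction.}
It remains to show that $V$ is carried. This is trivial if $V=\emptyset$, so the proposition is proved in that case. Apply that case to $W|_V$, as we may by \eqref{hyp}. Extend the resulting transport to a $C^r$ transport $\theta$ near $V_0$.

The derivative of $\phi$ induces linear mappings $\nu_{x,s}$ from the normal space of $V$ at $x$ to that at $\phi(x,s)$, with $\nu_{x,0}=\id$. By homotopy invariance of semialgebraic vector bundles (\cite[\S12.7]{BCR}), there is a $C^r$ family of isomorphisms $\nu'_{x,s}$ between the same spaces, with $\nu'_{x,0}=\id$. By \eqref{hyp}, $d\tau$ maps the tangent spaces of the fibres of $(\sigma,q\tau)$ onto the normal spaces of $V$. Lift $\nu'-\nu$ to these tangent spaces, add the lift to $\theta$ as a term linear in the normal coordinate of $V_0$, and apply (S1). The new $\phi$ has normal derivative $\nu'$, so $V$ is carried.
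\end{proof}

\section{Making a mapping log smooth.}

We need a toroidalisation by blowings-up with smooth centres which respects a group action and a given sheaf of vector fields. For toroidalisation with smooth centres in dimension three see \cite{Cu}, and for more general modifications in any dimension see \cite{ADK,ATW}. We give a proof of the form required here. It uses derivative ideals along a foliation, as in \cite{Be,ATW}. The ideals $\fa$ and $\fh$ in Proposition \ref{source} are versions of the maximal contact ideal and of W\l odarczyk's homogenised ideal \cite{Wl}.

Let $\cG\subset\Theta_X$ be coherent. For a function $g$, let $\cG(g)$ be the ideal generated by the $\xi g$ with $\xi\in\cG$. For an ideal $\fb$, let $\cG[\fb]$ be the ideal generated by $\fb$ and the $\xi g$ with $g\in\fb$, $\xi\in\cG$. The second operation commutes with multiplication by invertible boundary ideals. Both commute with pull-back along $\cG$-invariant towers. The Leibniz rule gives
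\begin{equation}\label{leibniz}
(\fa\cG)[\fa^i\fb]=\fa^i\fb+\fa^{i+1}\cG[\fb].
\end{equation}

The {\em rank} of $\cG$ at $x$ is the dimension of its image in the fibre of $\Theta_X$ at $x$. Logarithmic forms pull back to logarithmic forms, so the rank does not drop along a $\cG$-invariant tower.

Let $\cF\subset\Theta_X$ be the sheaf of all fields which kill some given functions. If a subsheaf $\cG\subset\cF$ has at every point the generic rank of $\cF$, then $\cG=\cF$ and $\cF$ is a subbundle. In particular, if $\cF$ is a subbundle, then its lift to an $\cF$-invariant tower is again the full sheaf of logarithmic fields killing those functions.

\begin{lem}\label{rank}
Let $\cG\subset\cF\subset\Theta_X$, with $\cG$ of rank at least $r$ everywhere. Let $\fa$ be a boundary ideal preserved by $\cG$ such that $\cF[\fa]=\OO_X$. Then the principalisation of $\fa$ is invariant under $\cG+\fa\cF$, and the lift of this sheaf has rank at least $r+1$ at every point over the zero-set of $\fa$.
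\end{lem}

\begin{proof}
The invariance follows from Theorem \ref{princ}. Near a zero of $\fa$, choose $z\in\fa$ and $\partial\in\cF$ with $\partial z=1$. Choose also $\xi_1,\dots,\xi_r\in\cG$ and $\omega_1,\dots,\omega_r\in\Omega_X$ with $\omega_i(\xi_j)=\delta_{ij}$. Upstairs let $e$ be a local generator of $\fa$. The form $dz/e=d(z/e)+(z/e)\,de/e$ is logarithmic. Pair the forms $\omega_1,\dots,\omega_r,dz/e$ with the fields $\xi_1,\dots,\xi_r,e\partial$. Where $e=0$, the resulting matrix is triangular with diagonal entries $1$.
\end{proof}

Let $f:X\to Y$ be a morphism of pairs and $Y'\to Y$ a tower. Principalising the pull-backs of its centres one after another, we obtain a tower $X'\to X$ and a morphism of pairs $f':X'\to Y'$. We call this the {\em lifted tower}.

\begin{lem}\label{lift}
Suppose that $Y'\to Y$ is $\cH$-invariant.

{\rm(1)} If $df(\cG)\subset f^*\cH$, then the lifted tower is $\cG$-invariant.

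{\rm(2)} If $f$ is transverse to $\cH$, then so is $f'$.
\end{lem}

\begin{proof}
We may assume that there is one centre $C$. In (1), $\cG$ preserves the pull-back $\fa$ of the ideal of $C$, so Theorem \ref{princ} applies.

For (2), write the ideal of $C$ locally as $(z_1,\dots,z_c)$ plus some boundary equations, where the $z_i$ are further coordinates. On $C$ the forms $dz_i$ vanish on $\cH$. By transversality their pull-backs are independent in the fibre of $\Omega_X$ at any point of $f^{-1}(C)$. So near such a point $X$ has coordinates $(z_i,x_j,v_l)$, where the $x_j$ define $E_X$, and $\fa$ is generated by the $z_i$ and monomials in the $x_j$.

The fields in $\fa\,\partial_{z_i}$, and the fields $x_j\partial_{x_j}$ and $\partial_{v_l}$, preserve $\fa$. Let $e$ generate the ideal of $C$ on $Y'$. Then $e\partial_{z_i},x_j\partial_{x_j},\partial_{v_l}$ are logarithmic on $X'$, and so are the dual forms $dz_i/e,dx_j/x_j,dv_l$. Hence these forms are a basis of $\Omega_{X'}$. The same description holds for $\Omega_{Y'}$.

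At a point of $X'$ with $e=0$, take a covector of $Y'$ which kills $\cH$ and $df'(\Theta_{X'})$. Write it as $\sum a_i\,dz_i/e+\omega$, with $\omega$ in the fibre of $\Omega_Y$. The basis above shows that all $a_i$ vanish, and that $f^*\omega$ is a combination of the $dz_i$ in the fibre of $\Omega_X$. Subtracting this combination from $\omega$ does not change the covector, since $e=0$. Now $\omega$ kills $df(\Theta_X)$ and $\cH$, so $\omega=0$.
\end{proof}

Fix integers $b,\ell\ge1$. Let $G$ be the connected algebraic group of the transformations
$$
y_0\mapsto\lambda y_0,\qquad y_i\mapsto y_i+w_iy_0^\ell\quad(1\le i\le b),\qquad\lambda\ne0.
$$
For $0\le j\le b$ it acts on $\A^{j+1}$, with coordinates $y_0,\dots,y_j$ and boundary $\{y_0=0\}$. The action is transitive outside the boundary.

A {\em $G$-mapping} is an equivariant morphism $f=(f_0,\dots,f_j):X\to\A^{j+1}$ from a pair with a $G$-action such that $E_X=\{f_0=0\}$. By transitivity it is smooth outside $E_X$. We put
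$$
\cF=\{\xi\in\Theta_X\mid\xi f_0=\dots=\xi f_{j-1}=0\},\qquad\fd=\cF(f_j).
$$
Both are $G$-invariant, and $\fd$ is a boundary ideal. On a tower we define $\cF'$ and $\fd'$ afresh by these formulas. Every ideal principalised in the rest of this section is a $G$-invariant boundary ideal, so all the towers are equivariant.

\begin{prop}\label{source}
Let $f:X\to\A^{j+1}$ be a $G$-mapping, and let $\fm$ be zero or an invertible boundary ideal. Let $\cG\subset\cF$ satisfy $\cG(f_j)\subset\fm$. Then there is an equivariant $\cG$-invariant tower on which $\cF'$ is a subbundle and $\fd'+\fm$ is invertible.
\end{prop}

Note that for $\fm=0$ the conclusion implies that $\ker df$ becomes a subbundle.

\begin{proof}
We may assume that $X$ is irreducible. We use induction on $j$ and, for fixed $j$, descending induction on a lower bound $r$ for the rank of $\cG$. For $r>\dim X$ there is nothing to prove.

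By the case $j-1$ with $\fm=0$, we may assume that $\cF$ is a subbundle. For $j=0$ this holds because $\cF=\Theta_X$. Put
$$
\fb_1=\fd+\fm,\qquad\fb_{i+1}=\cF[\fb_i],
$$
and let $m\ge1$ be minimal with $\fb_m=\fb_{m+1}$. We argue by a third induction on $m$.

The principalisation of $\fb_m$ is $\cF$-invariant, so it replaces each $\fb_i$ by its pull-back. Hence we may assume that $\fb_m$ is invertible. If $m=1$ we are done. If $m\ge2$, put
$$
\fa=\fb_{m-1}\fb_m^{-1},\qquad\cG^+=\cG+\fa\cF,\qquad\fh=\fm+\sum_{i=1}^{m-1}\fa^i\fb_i.
$$
Then $\fa\ne\OO_X$ and $\cF[\fa]=\OO_X$.

Let $\xi\in\cG$ and $\zeta\in\cF$. We have $[\xi,\zeta]\in\cF$, so $\xi\zeta f_j=\zeta\xi f_j+[\xi,\zeta]f_j\in\fb_1$. The same commutation shows inductively that $\cG$ preserves every $\fb_i$. Hence it preserves $\fa$ and $\fh$. By \eqref{leibniz} and the equality $\fa^m\fb_m=\fa^{m-1}\fb_{m-1}$, the sheaf $\fa\cF$ also preserves $\fh$. Moreover $\cG^+(f_j)\subset\fh$.

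Principalise $\fa$ and then $\fh$. This tower is $\cG^+$-invariant. By Lemma \ref{rank}, $\cG^+$ now has rank at least $r+1$ over the non-empty zero-set of $\fa$. So $\cF$ has rank at least $r+1$. Since $\cG^+=\cF$ outside that zero-set, $\cG^+$ has rank at least $r+1$ everywhere. The descending induction therefore applies to $(\cG^+,\fh)$. It gives a $\cG^+$-invariant tower on which $\cF'$ is a subbundle and $\fd'+\fh$ is invertible.

Define $\fb'_i$ on this tower from $\cF'$ and $\fm$. We claim that $\fb'_{m-1}=\fb'_m$. In each local ring, the invertible ideal $\fd'+\fh$ equals $\fd'$ or $\fh$. In the first case $\fb'_1=\fd'$ is invertible, so all the $\fb'_i$ are equal. In the second case all the $\fb'_i$ lie in $\fh$. On the other hand $\fa\cF\subset\cF'$, so \eqref{leibniz} gives $\fa^i\fb_i\subset\fb'_i$ by induction on $i$. Hence $\fh\subset\fb'_{m-1}$, which proves the claim. Thus $m$ has decreased.
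\end{proof}

\begin{prop}\label{logsmooth}
Let $f:X\to\A^{j+1}$ be a $G$-mapping and $\cG\subset\ker df$. There are equivariant towers $X'\to X$ and $Y\to\A^{j+1}$, the first $\cG$-invariant, such that $f$ induces a log smooth morphism $X'\to Y$.
\end{prop}

\begin{proof}
We use induction on $j$. For $j=0$, $f$ is already log smooth, since $f_0$ is locally a monomial times a unit and is smooth outside $E_X$.

Let $j\ge1$. By Proposition \ref{source} we may assume that $\cF$ is a subbundle and $\fd$ is invertible. Then $\cK=\ker df$ is a subbundle of corank one in $\cF$, and it contains $\cG$. All further towers over $X$ will be $\cK$-invariant.

Start with $Y=\A^{j+1}$, and let $\cL\subset\Theta_Y$ be the sheaf of fields killing $y_0,\dots,y_{j-1}$. We shall maintain the following situation: $f:X\to Y$ is a morphism, $\cF$ and $\cL$ are subbundles, and
\begin{equation}\label{state}
df(\cF)=\Delta\cdot f^*\cL
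\end{equation}
for an invertible boundary ideal $\Delta$. At the start $\Delta=\fd$.

\smallskip
{\em Step 1. Two operations.}

(A) Principalise an ideal on $Y$ which is preserved by $\cL$, and take the lifted tower. It is $\cF$-invariant by Lemma \ref{lift}. So $\cF$, $\cL$ and $\Delta$ are replaced by their pull-backs.

(B) Principalise an ideal $\fa$ on $Y$ with $\cL[\fa]=\OO_Y$. By Lemma \ref{rank}, the new sheaf $\cL'$ is the subbundle $\fa\cL$. On $X$, \eqref{state} gives $\cF[\fa\OO_X]=\fc$, where $\fc=\fa\OO_X+\Delta$. The ideal $\fc$ is preserved by $\cF$, and we principalise it. Then $\fb=\fa\fc^{-1}$ is preserved by $\cK$ and satisfies $\cF[\fb]=\OO_X$, and we principalise $\fb$. By Lemma \ref{rank}, the new sheaf $\cF'$ is the subbundle $\cK+\fb\cF$. Hence
$$
df(\cF')=\fb\Delta\cdot f^*\cL=\Delta\fc^{-1}\cdot f^*(\fa\cL).
$$
By Lemma \ref{lift}, the principalisation of $\fa$ now lifts to an $\cF'$-invariant tower. This restores \eqref{state} with $\Delta'=\Delta\fc^{-1}$.

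After any sequence of these operations we have $\cL=\fe\,\partial/\partial y_j$, where $\fe$ is the product of the ideals used in (B). If $v$ is the order along a prime divisor of the final source, then
\begin{equation}\label{order}
v(\Delta)=\max\{0,\ v(\fd)-v(\fe)\}.
\end{equation}
Here and below $\fd$ denotes the pull-back of the initial ideal.

\smallskip
{\em Step 2. These operations can make any $G$-invariant boundary ideal $\fp$ on $Y$ invertible.}
Put $\fp_0=\fp$ and $\fp_{i+1}=\cL[\fp_i]$, and let $m\ge0$ be minimal with $\fp_m=\fp_{m+1}$. By (A) we make $\fp_m$ invertible. If $m=0$ we are done. Otherwise apply (B) to $\fa=\fp_{m-1}\fp_m^{-1}$. By \eqref{leibniz} the new sequence is $\fp'_i=\sum_{l\le i}\fa^l\fp_l$. Since $\fa^m\fp_m=\fa^{m-1}\fp_{m-1}$, the number $m$ has decreased.

\smallskip
{\em Step 3. We can achieve $\Delta=\OO_X$.}
Suppose first that $X$ is irreducible. Write $X^0$ and $\cF^0$ for the source and its subbundle before any operation. Apply Theorem \ref{adk} to $X^0\to\A^{j+1}$. The variety $Y^*$ is the blowing-up of an ideal $(P_1,\dots,P_c)$, with non-zero polynomials $P_i$. Let $P_0\ne0$ vanish on the image of $E_{Y^*}$, and put $P=P_0P_1\cdots P_c$.

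The translates of $P$ under $G$ generate a $G$-invariant ideal $\fp$. It is a boundary ideal, by transitivity. Make it invertible by Step 2, and let $U\subset Y$ be the open set on which $P$ generates it. At each geometric point some translate of $P$ generates $\fp$, so every orbit meets $U$. On $U$ all the $P_i$ are monomials times units. Hence the principalisation $U'\to U$ of $(P_1,\dots,P_c)$ is $\Theta_U$-invariant, and there is a morphism of pairs $U'\to Y^*$. (This auxiliary tower is used only for the following estimate.)

Let $v$ be the order along a component of $E_X$, and let $\OO_v$ be its valuation ring. The component is $G$-stable, so its generic point is mapped into $U$. Let $\zeta$ generate $\cL\otimes\OO_v$. Regarding vector fields as derivations of function fields, we have
$$
\zeta\in\Theta_U\otimes\OO_v=\Theta_{U'}\otimes\OO_v\subset\Theta_{Y^*}\otimes\OO_v.
$$
By log smoothness, $\zeta$ lifts to some $\xi\in\Theta_{X^*}\otimes\OO_v\subset\Theta_{X^0}\otimes\OO_v$. This $\xi$ kills $f_0,\dots,f_{j-1}$. As $\cF^0$ is a subbundle, $\xi\in\cF^0\otimes\OO_v$. Therefore
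$$
v(\fe)=v(\zeta y_j)=v(\xi f_j)\ge v(\fd).
$$
By \eqref{order}, $\Delta=\OO_X$. If $X$ is reducible, use the product of the polynomials $P$ of its components.

\smallskip
{\em Step 4. The base.}
Apply the induction hypothesis to the $G$-mapping $X\sqcup Y\to\A^j$ and to the sheaf given by $\cF$ and $\cL$. We obtain an $\cF$-invariant tower $X_1\to X$ and an $\cL$-invariant tower $Y_1\to Y$, both log smooth over one tower $S\to\A^j$. Let $\Gamma$ be the closure of the graph of $X_1\dashrightarrow Y_1$. Then $\pi:\Gamma\to X_1$ is projective, and it is an isomorphism outside the boundary.

Every local section $\xi$ of $\Theta_{X_1}$ is a regular derivation of $\OO_\Gamma$. Indeed, $df(\xi)$ lies in $\Theta_Y\otimes\OO_\Gamma$. The image of $\xi$ in $\Theta_S\otimes\OO_\Gamma$ lifts locally to some $\zeta\in\Theta_{Y_1}\otimes\OO_\Gamma$. The difference $df(\xi)-\zeta$ lies in $\Theta_Y\otimes\OO_\Gamma$ and kills $y_0,\dots,y_{j-1}$. So it lies in $\cL\otimes\OO_\Gamma\subset\Theta_{Y_1}\otimes\OO_\Gamma$. Thus $\xi$ maps both $\OO_{X_1}$ and $\OO_{Y_1}$ into $\OO_\Gamma$.

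In characteristic zero derivations extend to the normalisation (\cite{Se}), so we may assume that $\Gamma$ is normal. At the generic point of an exceptional prime divisor, the Jacobian determinant $\delta$ of $\pi$ vanishes. Taking the Lie derivative of a volume form on $X_1$ gives $\xi\delta\in(\delta)$. Hence $\xi$ is tangent to that divisor.

Since $X_1$ is smooth, there is an effective exceptional divisor $D$ such that $-D$ is $\pi$-ample (\cite[Lemma 2.62]{KM}). For large $n$, $\Gamma$ is the blowing-up of the boundary ideal $\pi_*\OO_\Gamma(-nD)$. We have just seen that $\Theta_{X_1}$ preserves this ideal. Its principalisation $X'\to X_1$ is therefore $\Theta_{X_1}$-invariant, and $X'$ maps to $Y_1$.

Finally, $\Theta_{X'}$ maps onto the pull-back of $\Theta_S$, and by Step 3, $\cF$ maps onto the pull-back of $\cL=\ker(\Theta_{Y_1}\to\Theta_S)$. So $X'\to Y_1$ is log smooth.
\end{proof}

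\section{Construction of a groupoid.}

We work over the field $R$ of subsection \ref{spec}, and $Q\cong\R^p$ is small. Vector fields over $R$ become vector fields tangent to the fibres of $q$.

A Nash groupoid $W\rightrightarrows X_Q$ is {\em adapted} to the pair $(X,E)$ if

(1) $(E_i)_Q$ is invariant for each component $E_i$ of $E$;

(2) over $X_Q\setminus E_Q$ the mapping $(\sigma,\tau)$ is a diffeomorphism onto $(X_Q\setminus E_Q)^2$;

(3) $dq\circ\rho$ is onto at every point.

\noindent By (2) we may identify the $C^\infty$ sections of $A$ with vector fields on $X_Q$. We say that these fields {\em belong to $W$}. We use three constructions.

\smallskip
{\em The logarithmic groupoid.}
Let $e_i$ be the canonical section of $L_i=\OO_X(E_i)$. An arrow of $P_X$ from $x$ to $x'$ is a system of linear isomorphisms $\lambda_i:L_{i,x}\to L_{i,x'}$ with $\lambda_ie_i(x)=e_i(x')$. This defines an adapted groupoid, whose algebroid is the logarithmic tangent bundle of $(X_Q,E_Q)$. Every adapted groupoid maps to $P_X$, by $\lambda_i=\tau^*e_i/\sigma^*e_i$. A morphism of pairs $f:X\to Y$ induces a morphism $P_X\to P_Y$, because the pull-back of a component of $E_Y$ is a combination of the $E_i$.

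\smallskip
{\em Pull-back.}
Let $f:X\to Y$ be transverse to $\cH$, with $f^{-1}(E_Y)=E_X$. Let $W$ be adapted to $Y$, and suppose that $\cH$ belongs to $W$. Put
$$
f^*W=P_X\times_{P_Y}W.
$$
The algebroids of $P_X$ and $W$ together map onto that of $P_Y$. By right translation, the two mappings to $P_Y$ are transverse, even on the fibres of $\sigma$. So $f^*W$ is a Nash groupoid. A logarithmic field $\xi$ belongs to it if $df(\xi)$ is a combination of fields belonging to $W$. In particular this holds if $df(\xi)\in f^*\cH$.

The groupoid $f^*W$ is adapted. Conditions (1) and (2) are clear. For (3), lift a tangent vector of $Q$ both to a logarithmic vector $\xi$ of $X_Q$ and to an element $a$ of the algebroid of $W$. By transversality we can correct $\xi$ by $\Theta_X$ and $a$ by $\cH$ so that their images in the logarithmic tangent space of $Y_Q$ agree.

\smallskip
{\em Freezing a hypersurface.}
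We use a theorem of M.~Gualtieri and S.~Li \cite[\S2]{GL}. Let $H$ be a closed Lie subgroupoid of a Lie groupoid $W$ over a closed hypersurface $B$ of the base. Blow up $W$ along $H$, and remove the strict transforms of $\sigma^{-1}(B)$ and $\tau^{-1}(B)$. The result $[W:H]$ is a Lie groupoid over the same base, and it maps to $W$. The sections of its algebroid are the sections of $A$ whose restriction to $B$ lies in the algebroid of $H$. For Nash data the structure mappings are semialgebraic and $C^\infty$, hence Nash.

Let $W$ be adapted to $(Y,D)$, and let $B$ be a smooth irreducible hypersurface transverse to $D$. Suppose that $B_Q$ is proper over $Q$ and transverse to $\rho(A^0)$. Theorem I, applied to $W|_{B_Q}$, gives a mapping $\theta:B_0\times Q\to W|_{B_Q}$. The arrows $\theta(x,t')\theta(x,t)^{-1}$ form a closed Nash subgroupoid $H\cong B_0\times Q\times Q$, whose algebroid maps onto the tangent spaces of $Q$. So $W^B=[W:H]$ is adapted to $(Y,D+B)$. It has the following two properties.

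(F1) A point of $B_Q$ is joined by arrows of $W^B$ to exactly one point over each $t'\in Q$.

(F2) A vector field which belongs to $W$ and vanishes on $B_Q$ belongs to $W^B$.

\noindent For (F2), note that $\rho$ is injective on the dense subset $B_Q\setminus D_Q$ of $B_Q$, so the field vanishes on $B_Q$ also as a section of $A$.

\medskip
Let $V\subset X$ be a smooth closed subvariety transverse to the boundary. A tower is {\em compatible with $V$} if at each stage the strict transform of $V$ is smooth and transverse to the boundary, and has normal crossings together with the boundary and the centre. If $V$ is a hypersurface, such a tower is also a tower for $(X,E+V)$.

\begin{prop}\label{groupoid}
Let $(X,E)$ be a pair over $R$, let $V$ be as above, and let $g=(g_1,\dots,g_b):X\to\A^b$ be a morphism. Let $\cG\subset\Theta_X$ be tangent to $V$, with $\cG(g_i)\subset\OO_X(-2^bE)$ for all $i$. Then there are a $\cG$-invariant tower $(X',E')\to(X,E)$ compatible with $V$ and, for small $Q$, an adapted groupoid $W\rightrightarrows X'_Q$ with the following properties:

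{\rm(1)} $\cG$ belongs to $W$, and $\rho(A^0)$ is transverse to the strict transform $V'_Q$.

{\rm(2)} For $y\in\R^b$ and $t,t'\in Q$, the mapping $g$ takes only finitely many values at the points over $t'$ which are joined by an arrow to $E'_t\cap g^{-1}(y)$.
\end{prop}

\begin{proof}
We use induction on $b$. For $b=0$ take $X'=X$ and $W=P_X$. Let $b\ge1$, put $\ell=2^{b-1}$, and let $G$ be the group of \S3. Components of $V$ which are components of $X$ impose no condition, and we ignore them.

We may assume that $X$ is affine. Let $u$ be the sum of the squares of a system of generators of the ideal of $E$. After deleting a closed set without $R$-points, $u$ generates $\OO_X(-2E)$. Thus $\cG(g_i)\subset(u^\ell)$.

\smallskip
{\em Step 1. Making $\cG$ transverse to $V$.}
For each component $E_i$ in turn, blow up $V\cap E_i$, then the intersection of the strict transform of $V$ with the new divisor, and so on, $2^b$ times in all. This tower is $\cG$-invariant and compatible with $V$.

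Choose local coordinates on the original $X$ in which $V=\{z_1=\dots=z_c=0\}$ and $(u^\ell)$ is generated by a monomial $\mu$ in the other coordinates. The new $V$ is defined by the coordinates $z'_j=z_j/\mu$. The field $\partial/\partial z'_j=\mu\,\partial/\partial z_j$ maps every $g_i$ into $(u^\ell)$.

Replace $X$ by this tower, and enlarge $\cG$ to
$$
\{\xi\in\Theta_X\mid\xi g_i\in(u^\ell)\text{ for all }i\}.
$$
Now $\cG$ is transverse to $V$. That is, $V$ has local equations $z_j$ for which there are $\xi_i\in\cG$ with $\xi_iz_j=\delta_{ij}$. These relations persist on any $\cG$-invariant tower, and the $\xi_i$ are tangent to the centres and to the boundary. Hence every such tower is compatible with $V$, and $\cG$ stays transverse to $V$.

\smallskip
{\em Step 2. A model of the target.}
Put $f=(u,g):X\to\A^{b+1}$. Let $\cH$ be generated by the Lie algebra of $G$, that is, by $y_0\partial/\partial y_0$ and the $y_0^\ell\partial/\partial y_i$. Then $df(\cG)\subset f^*\cH$.

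Apply Proposition \ref{logsmooth} to the $G$-mapping
$$
\tilde f:G\times X\to\A^{b+1},\qquad\tilde f(\gamma,x)=\gamma f(x),
$$
and to the sheaf $\ker d\tilde f$. An equivariant tower over $G\times X$ is the product of $G$ with a tower over $X$. This tower over $X$ is $\cG$-invariant, because each $\xi\in\cG$ differs from a section of $\ker d\tilde f$ by a field along $G$. Replace $X$ by it.

We now have an equivariant tower $Y\to\A^{b+1}$ and a morphism $f:X\to Y$ with $f^{-1}(E_Y)=E_X$. The log smoothness of $\tilde f$ along $\{1\}\times X$ says that $f$ is transverse to $\cH$.

Write $E_Y=D+B$, where $B$ is the birational transform of $\{y_0=0\}$ and $D$ is the exceptional divisor. Let $\pi=(y_1,\dots,y_b):Y\to\A^b$. Then $g=\pi\circ f$, the mapping $\pi$ is injective on $B\setminus D$, and $\dim\pi(D)\le b-1$.

\smallskip
{\em Step 3. The induction, applied to the target.}
Choose a smooth projective compactification $\bar Y$ of $Y$ such that $\bar D+\bar B$ has simple normal crossings and $\pi$ extends to $\bar Y\to\PP^b$ (see \cite[Theorem 1.1.15]{Te}). On an affine open set containing $\PP^b(R)$, Noether normalisation gives a morphism $\lambda$ to $\A^{b-1}$ which has finite fibres on $\pi(\bar D)$. Put $g^*=\lambda\circ\pi$.

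Extend $\cH$ to a coherent sheaf of vector fields on $\bar Y$. On $Y$ we have $\cH(g^*_i)\subset(y_0^\ell)$. By density, $\cH$ is tangent to $\bar D$ and $\bar B$, and $\cH(g^*_i)\subset\OO(-2^{b-1}\bar D)$.

So the induction hypothesis applies to the pair $(\bar Y,\bar D)$, the subvariety $\bar B$, the mapping $g^*$ and the sheaf $\cH$. It gives a tower $(\bar Y',\bar D')$ with strict transform $\bar B'$, and a groupoid $W_*$. Let $Y',D',B'$ be the parts over $Y$. Then $Y'\to Y$ is an $\cH$-invariant tower for $(Y,D+B)$. By Lemma \ref{lift}, the lifted tower $X'\to X$ is $\cG$-invariant, and $f':X'\to Y'$ is transverse to $\cH$.

\smallskip
{\em Step 4. The groupoid.}
Freeze $\bar B'$ in $W_*$, and restrict the result to $Y'_Q$. The generators of $\cH$ vanish on $B'$, so $\cH$ belongs to this groupoid by (F2). Let $W$ be its pull-back by $f'$. Since $df'(\cG)\subset f'^*\cH$, the sheaf $\cG$ belongs to $W$. Together with Step 1 this proves (1).

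For (2), consider an arrow of $W$ from $x\in E'_t\cap g^{-1}(y)$ to a point $x'$ over $t'$. It gives an arrow of the frozen groupoid from $f'(x)$ to $f'(x')$, and hence an arrow of $W_*$.

If $f'(x)\in D'_t$, then $f'(x')\in D'_{t'}$. By the induction hypothesis, $\lambda(g(x'))=g^*(f'(x'))$ has finitely many possible values. Since $\lambda$ has finite fibres on $\pi(\bar D)$, so does $g(x')$.

Otherwise $f'(x)$ is the unique point of $B'_t\setminus D'_t$ over $y$. By (F1) there is then only one possible $f'(x')$, and hence only one possible $g(x')$.
\end{proof}

\section{Proof of the main theorem.}

We first combine Theorem I with Proposition \ref{groupoid}.

\begin{prop}\label{final}
Let $U$ be a smooth variety over $R$, let $Z\subset U$ be closed and nowhere dense, and let $g:U\to\A^m$ be a morphism. Let $V\subset U$ be a closed subvariety such that $V\setminus Z$ is smooth and dense in $V$. Then there is a composite $\pi:U'\to U$ of blowings-up with smooth centres over $Z$ with the following properties:

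{\rm(1)} $D=\pi^{-1}(Z)$ is a simple normal crossing divisor, and the strict transform $V'$ is smooth and transverse to it.

{\rm(2)} For small $Q$ there is a Nash diffeomorphism $\phi:U'_0\times Q\to U'_Q$ over $Q$, with $\phi_0=\id$, which trivialises $V'_Q$ and each component of $D$.

{\rm(3)} Each $\phi_t$ maps the connected components of the fibres of $g\pi|_{D_0}$ onto those of $g\pi|_{D_t}$.
\end{prop}

\begin{proof}
Choose a smooth projective compactification $\bar U$ to which $g$ extends as a morphism to $\PP^m$. Principalise the product of the ideals of $\bar Z$ and $\bar U\setminus U$. Then take an embedded desingularisation of the strict transform of $\bar V$ relative to the resulting boundary (\cite{Hi,BM}). All centres lie over $\bar Z\cup(\bar U\setminus U)$. We obtain a projective pair $(X,E)$ in which the transform of $\bar V$ is smooth and transverse to $E$. The inverse image of $\bar U\setminus U$ is a union of components of $E$.

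Embed an affine open set containing $\PP^m(R)$ in some $\A^b$. Apply Proposition \ref{groupoid} to the resulting mapping $X\to\A^b$, with $\cG=0$. Since $X'_Q$ is proper over $Q$, Theorem I applies to $W$ and $V'_Q$. Put $\phi=\tau\theta$.

The components of the boundary are invariant, so $\phi$ trivialises them. In particular it restricts to the part $U'$ over $U$. This proves (1) and (2).

Let $C$ be a connected subset of a fibre of $g\pi|_{D_0}$. By Proposition \ref{groupoid}(2), the connected set $g\pi(\phi_t(C))$ is finite, so it is a point. The same argument applies to $\phi_t^{-1}$, using the inverse arrows. This proves (3).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
After a first subdivision we may assume that $J=\R^a$. Apply Theorem \ref{am} to $N\times J$, its coordinate functions and $F$. It identifies $N\times J$ with an open and closed subset $L$ of the real locus of a smooth variety. After removing a Zariski closed set disjoint from $L$, this variety is smooth over $\A^a$.

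Fix an ultrafilter $\alpha$ as in subsection \ref{spec}. Let $U$ be the corresponding fibre over $R$, and let $L_\alpha\subset U(R)$ be the fibre of $L$. Let $V$ be the Zariski closure of $f_\alpha^{-1}(0)\subset L_\alpha$, and let $Z$ be the singular locus of $V$. Since $F$ is regular, $V(R)\cap L_\alpha=f_\alpha^{-1}(0)$. The set $Z$ has codimension at least two in $U$, and $Z(R)\cap L_\alpha$ is thin in $f_\alpha^{-1}(0)$.

Let $x\in f_\alpha^{-1}(0)\setminus\Sing f_\alpha^{-1}(0)$. The Zariski tangent space of $V$ at $x$ has dimension at most
$$
\dim N-\rank df_\alpha(x)\le\dim_xf_\alpha^{-1}(0)\le\dim_xV.
$$
So $V$ is smooth at $x$. Hence $Z(R)\cap L_\alpha\subset\Sing f_\alpha^{-1}(0)$. These statements about $R$-points are of first order, so they hold for every $t$ in a small $Q$.

Apply Proposition \ref{final}, with $g$ given by the coordinates of $N$. Let $\Pi:\cM\to N\times Q$ be the part of $\pi$ over $L$. Its critical set is $\cD=\Pi^{-1}(Z_Q\cap L)$, and it is a Nash simultaneous resolution of $F_Q^{-1}(0)$, with $\mathcal T=Z_Q\cap L$. It satisfies assertion (2) of the theorem. Since $\cM$ is open and closed in $U'_Q$ and $\phi_0=\id$, the diffeomorphism $\phi$ restricts to a trivialisation of $\cM$.

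A real blowing-up with smooth centre is proper and onto, and its fibres are connected. So the same is true of $\Pi$. As $g$ is injective on each $L_t$, Proposition \ref{final}(3) shows that $\phi_t$ maps the fibres of $\Pi$ in $\cD$ onto fibres of $\Pi$. Outside $\cD$ the fibres are points. Therefore $\phi$ induces a bijection $h$ of $N\times Q$.

This $h$ is semialgebraic by the Tarski--Seidenberg theorem. It is a homeomorphism because $\Pi$ and $\Pi_0\times\id$ are quotient mappings. It trivialises $F_Q^{-1}(0)$, whose inverse image is $\cV'\cup\cD$. Thus assertion (1) holds over $Q$.

Finitely many of the sets $Q$ obtained in this way cover $J$. Choose a finite partition of $J$ into Nash open simplices, each contained in one of them. The centres of $\Pi$ are submersive over $Q$, so $\Pi$ restricts to a simultaneous resolution over each such simplex. The trivialisation restricts as well, after a change of base point.
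\end{proof}

\begin{rem}\label{pure}
If the strict transform is required to have pure dimension, add to $Z$ the components of $V$ of non-maximal dimension. The same proof applies. In assertion (2) one must then also count as singular the points where the local dimension of $f_t^{-1}(0)$ is not maximal.
\end{rem}

The same argument repairs a given resolution.

\medskip
\noindent{\bf Theorem II.} {\em Let $Q\subset J$ be a Nash manifold, and let $\Pi:\cM\to N\times Q$ be any Nash simultaneous resolution of $F_Q^{-1}(0)$ whose critical values lie in $F_Q^{-1}(0)$. Then there is a finite partition of $Q$ into Nash open simplices $Q_i$ with the following property. For each $i$ there is a composite $\pi_i$ of blowings-up of $\cM|_{Q_i}$, with smooth Nash centres over the critical set of $\Pi$, such that $\Pi\circ\pi_i$ is a Nash simultaneous resolution and $(N\times Q_i,F_{Q_i}^{-1}(0))$ admits a $(\Pi\circ\pi_i)$-Blow-Nash trivialisation along $Q_i$.}

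\begin{proof}
We may assume that $Q=\R^a$. A closed Nash submanifold is the zero-set of a Nash mapping whose rank along it equals its codimension (\cite[\S II.5]{Sh}). Apply Theorem \ref{am} to $\cM$, the components of $\Pi$, and such equations of $\cV'$ and the $\cD_j$. Define $L$, $U$ and $L_\alpha$ as before.

Let $V$ be the Zariski closure of $\cV'_\alpha$. By the tangent space argument above, it is smooth along $L_\alpha$. Let $Z$ be the union of its singular locus and the Zariski closure of $\cD_\alpha$. Then $Z(R)\cap L_\alpha=\cD_\alpha$. Moreover $V\setminus Z$ is dense in $V$, because $\cV'\setminus\cD$ is dense in every fibre of $\cV'$.

Apply Proposition \ref{final}, with $g$ the $N$-component of $\Pi$, and restrict to the part over $L$. The composite $\Pi\circ\pi$ is a Nash simultaneous resolution with the same critical values as $\Pi$. Its fibres are connected, so $\phi$ descends as before. The same covering argument finishes the proof.
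\end{proof}

\section{Finiteness on Blow-Nash types of algebraic sets.}

Let $P^d(n,k)$ be the space of polynomial mappings $\R^n\to\R^k$ of degree at most $d$. Applying the Main Theorem with $N=\R^n$, $J=P^d(n,k)$ and $F(x;f)=f(x)$, we obtain the following.

\medskip
\noindent{\bf Theorem III.} {\em For all $n$, $k$ and $d$, the space $P^d(n,k)$ has a finite semialgebraic partition with the following property. If $f$ and $f'$ lie in the same part, then their zero-sets have Nash resolutions $\pi:M\to\R^n$ and $\pi':M'\to\R^n$, with centres over $\Sing f^{-1}(0)$ and $\Sing f'^{-1}(0)$ respectively, and some Nash diffeomorphism $M\to M'$ induces a semialgebraic homeomorphism from $(\R^n,f^{-1}(0))$ onto $(\R^n,f'^{-1}(0))$.}

\end{document}
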